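\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Ehr}{Ehr}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\title[Unimodality for Minkowski sums]{Unimodality for Minkowski sums of lattice polytopes of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lattice parallelepipeds, and more generally lattice zonotopes, are known to have a unimodal Ehrhart $\delta$-vector. We prove the same for all Minkowski sums of lattice polygons, and for all $d$-dimensional Minkowski sums of lattice polytopes of dimension at most $\sqrt{d/3}-6$. Polygons cannot be replaced by tetrahedra, and the second bound is asymptotically optimal up to a factor $2$. We also extend the alternatingly increasing property to such sums under a slightly stronger bound, and we show that it can fail for integrally closed polytopes with an interior lattice point. This answers a question of Schepers and Van Langenhoven.
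\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^m$ be a \textit{lattice polytope} of dimension $d$, that is, a polytope with vertices in $\Z^m$. For a bounded set $X$ we write $\sharp X$ for its number of lattice points. The \textit{$\delta$-vector} (or $h^*$-vector) $\delta(P)=(\delta_0,\ldots,\delta_d)$ is defined by
\[ \Ehr(P,t)=\sum_{n=0}^\infty \sharp(nP)\,t^n=\frac{\delta(P,t)}{(1-t)^{d+1}},\qquad \delta(P,t)=\sum_{i=0}^d\delta_it^i. \]
Its entries are nonnegative integers, $\delta_0=1$, and $\delta_d$ counts the interior lattice points of $P$; see \cite{BR}. We call $\delta(P)$ \textit{unimodal} if it first increases and then decreases, both in the weak sense. When $\delta_d\neq0$, we call it \textit{alternatingly increasing} if
\[ \delta_0\leqslant\delta_d\leqslant\delta_1\leqslant\delta_{d-1}\leqslant\cdots\leqslant\delta_{\lfloor(d+1)/2\rfloor}. \]
The polytope is \textit{integrally closed} if, for all $n\geqslant1$, each lattice point of $nP$ is a sum of $n$ lattice points of $P$.

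Schepers and Van Langenhoven proved that the $\delta$-vector of a lattice parallelepiped is unimodal, and that it is alternatingly increasing if there is an interior lattice point \cite[Thm.\ 2.14, Prop.\ 2.17]{SV}. Both results have been extended to lattice zonotopes, the Minkowski sums of lattice segments. The first extension is due to Beck, Jochemko and McCullough \cite{BJM}, who showed that $\delta(P,t)$ is even real-rooted, and the second to Br\"and\'en and Solus \cite{BS}.

It was asked in \cite{SV} whether the two results hold for all integrally closed polytopes. Unimodality does hold in the Gorenstein case \cite{APPS,APP} and in the nearly Gorenstein case \cite{HM}, but Ferroni \cite{Fe} found a counterexample of dimension $40$. We therefore follow the other property that parallelepipeds and zonotopes share: they are sums of small pieces. Minkowski sums do not preserve unimodality in general, and neither do Cartesian products (see \cite{Li}), so some bound on the summands is needed.

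\begin{Quest}\label{main}
For which $k$ and $d$ does every $d$-dimensional Minkowski sum of lattice polytopes of dimension at most $k$ have a unimodal $\delta$-vector\,?
\end{Quest}

The results above settle $k=1$. In Section~\ref{decomposition} we decompose the $\delta$-polynomial of an arbitrary Minkowski sum into real-rooted polynomials. In Section~\ref{small} we deduce that the answer is positive whenever
\[ k\leqslant\sqrt{d/3}-6. \]
If $k\leqslant\sqrt{d/3}-8$ and there is an interior lattice point, the $\delta$-vector is alternatingly increasing. In fact only a weighted average of the dimensions of the summands has to be bounded (Theorem~\ref{general}). We also show that the answer is negative for $k\geqslant(2+\varepsilon)\sqrt{d/3}$ and large $d$. This determines the order of the threshold; the remaining factor $2$ is left open. In Section~\ref{polygons} we prove that the answer is positive for $k=2$ and \textit{all} $d$, which is false for $k=3$. Already for $k=2$ the polytopes need not be integrally closed and the $\delta$-vectors need not be log-concave, so these results are not covered by the real-rootedness and Lefschetz theorems cited above.

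Finally, in Section~\ref{closed} we give a $7$-dimensional integrally closed polytope with an interior lattice point whose $\delta$-vector is not alternatingly increasing. This answers \cite[Question 2.21]{SV}, to which the polytopes of \cite{Fe} with nonunimodal $\delta$-vector do not apply, as they have no interior lattice points.

\section{The \texorpdfstring{$\delta$}{delta}-vector of a Minkowski sum}\label{decomposition}

In this section we write $\delta(P,t)$ as a sum of real-rooted polynomials and we determine where each of them is concentrated. We use half-open decompositions \cite{KV}, as was done for zonotopes in \cite{BJM}.

Until the end of Section~\ref{polygons}, $P=P_1+\cdots+P_r$ is a sum of lattice polytopes and $d=\dim P\geqslant1$. After translating the summands and restricting the lattice, we may assume that they lie in $\R^d$.

For a polynomial $q$ of degree $e$ put
\[ W(q)=(1-t)^{e+1}\sum_{n=0}^\infty q(n)t^n. \]
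Thus $W(q)=\sum_{i=0}^ep_it^i$ if and only if $q(n)=\sum_{i=0}^e p_i\binom{n+e-i}{e}$. For integer vectors $\bk=(k_i)$ and $\bj=(j_i)$ with $0\leqslant j_i\leqslant k_i$ we define
\[ q_{\bk,\bj}(n)=\prod_{i}\binom{n+k_i-j_i}{k_i},\qquad A(\bk,\bj,t)=W(q_{\bk,\bj}). \]
When all $k_i$ equal $1$, these are the $A$-polynomials of \cite{SV}. The \textit{weight} of $\bk$ is $\sum k_i$.

A \textit{cell} of \textit{type} $\bk$ is a sum $C=S_1+\cdots+S_r$ of lattice simplices $S_i=\langle v_{i0},\ldots,v_{ik_i}\rangle$ with $\dim C=\sum k_i$. For real $s\geqslant0$, each point of $sC$ has a unique expression
\[ \sum_{i,a}\lambda_{ia}v_{ia}\qquad\text{with }\lambda_{ia}\geqslant0\text{ and }\sum_a\lambda_{ia}=s\text{ for all }i. \]
Given a set $R$ of pairs $(i,a)$, which we call \textit{strict}, let $(sC)_R$ consist of the points with $\lambda_{ia}>0$ for all strict pairs. For $0\leqslant\tau<1$, let $G(C,R,\tau)$ be the finite set of real vectors $g=(g_{ia})$ such that
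\begin{itemize}
\item $0<g_{ia}\leqslant1$ for strict pairs and $0\leqslant g_{ia}<1$ for the other pairs,
\item $\sum g_{ia}v_{ia}\in\Z^d$, and $j_i(g):=\sum_ag_{ia}-\tau$ is an integer for all $i$.
\end{itemize}

\begin{Lem}\label{count}
Let $C$ be a cell of type $\bk$ and dimension $e$, and put $F(t)=(1-t)^{e+1}\sum_{n\geqslant0}\sharp\big((n+\tau)C\big)_R\,t^n$.
\begin{enumerate}
\item If $\tau>0$, or if for every $i$ some pair $(i,a)$ is not strict, then $F(t)=\sum_gA(\bk,\bj(g),t)$.
\item If $\tau=0$ and for every $i$ some pair $(i,a)$ is strict, then $F(t)=\sum_gt\,A(\bk,\bj(g)-(1,\ldots,1),t)$.
\end{enumerate}
Both sums run over $G(C,R,\tau)$.
\end{Lem}

\begin{proof}
The coordinates of a lattice point of $((n+\tau)C)_R$ can be written uniquely as $\lambda_{ia}=g_{ia}+m_{ia}$, where $g\in G(C,R,\tau)$ and the $m_{ia}$ are nonnegative integers with $\sum_am_{ia}=n-j_i(g)$. All such $g$ and $m$ occur. In case (1) we have $-1<j_i(g)<k_i+1$, so $0\leqslant j_i(g)\leqslant k_i$, and the number of choices for $m$ is $q_{\bk,\bj(g)}(n)$. In case (2) we have $1\leqslant j_i(g)\leqslant k_i+1$. There is then no choice if $n=0$, and there are $q_{\bk,\bj(g)-(1,\ldots,1)}(n-1)$ choices if $n\geqslant1$.
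\end{proof}

We fix a \textit{fine mixed subdivision} of $P$, that is, a polyhedral subdivision into cells $S_1+\cdots+S_r$ in which the vertices of $S_i$ are vertices of $P_i$. A generic lifting of the vertices of the summands induces one \cite[\S9.2]{DRS}. Every face of the subdivision is a cell with $k_i\leqslant\dim P_i$.

On a $d$-dimensional cell $C$, the $\lambda_{ia}$ (for $s=1$) extend to affine functions on $\R^d$. Choose an interior point $z$ of $P$ at which none of these functions vanishes, and put $R_C=\{(i,a)\mid\lambda_{ia}(z)<0\}$.

\begin{Prop}\label{formula}
We have
\[ \sharp(nP)=\sum_C\sum_{g\in G(C,R_C,0)}q_{\bk(C),\bj(g)}(n),\qquad \delta(P,t)=\sum_C\sum_{g\in G(C,R_C,0)}A(\bk(C),\bj(g),t), \]
where $C$ runs over the $d$-dimensional cells and $\bk(C)$ is the type of $C$.
\end{Prop}

\begin{proof}
For $y\in P$ and small $\varepsilon>0$, the point $y+\varepsilon(z-y)$ is interior to exactly one cell. That cell is $C$ if and only if $y\in C_{R_C}$. Hence the sets $(nC)_{R_C}$ partition $nP$. This also holds for $n=0$, because $R_C$ is empty for exactly one cell. Since $\sum_a\lambda_{ia}(z)=1$, Lemma~\ref{count}(1) applies to every cell.
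\end{proof}

For the alternatingly increasing property we use the symmetric decomposition of Betke and McMullen \cite{BM} (see also \cite{St}). Define polynomials $a(t)=\sum a_it^i$ and $b(t)=\sum b_it^i$ by
\[ (1-t)\,a(t)=\delta(P,t)-t^{d+1}\delta(P,t^{-1}),\qquad (1-t)\,b(t)=t^d\delta(P,t^{-1})-\delta(P,t). \]
Then $a_i=a_{d-i}$ and $b_i=b_{d-1-i}$, while $a_i-a_{i-1}=\delta_i-\delta_{d+1-i}$ and $b_i-b_{i-1}=\delta_{d-i}-\delta_i$. So $\delta(P)$ is alternatingly increasing if the coefficients of $a(t)$ and $b(t)$ are nonnegative and unimodal.

\begin{Prop}\label{ab}
Suppose that $P$ has an interior lattice point. Then $a(t)$ and $b(t)$ are sums of polynomials of the form $A(\bk,\bj,t)$ or $tA(\bk,\bj,t)$, where $\bk$ has weight $d-1$ and $k_i\leqslant\dim P_i$.
\end{Prop}

\begin{proof}
We may assume that the interior point is the origin. By Ehrhart reciprocity,
\[ \frac{a(t)}{(1-t)^d}=\sum_{n\geqslant0}\sharp(n\,\partial P)\,t^n,\qquad \frac{b(t)}{(1-t)^d}=\sum_{0<\tau<1}\ \sum_{n\geqslant0}\sharp\big((n+\tau)\,\partial P\big)\,t^n, \]
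where $0\,\partial P=\{0\}$. Only finitely many $\tau$ contribute.

The cones over the $(d-1)$-dimensional cells $C\subseteq\partial P$ form a complete fan. On the cone over $C$, the coordinates $\lambda_{ia}$ and their common sum $s_C=\sum_a\lambda_{ia}$ extend to nonzero linear forms on $\R^d$. Choose a vector $z'$ at which none of them vanishes, and call $(i,a)$ strict for $C$ if $\lambda_{ia}(z')<0$. For any $y$ and small $\varepsilon>0$, the point $y+\varepsilon z'$ is interior to exactly one cone. As before, it follows that the resulting half-open cells partition $s\,\partial P$ for every $s\geqslant0$. Now apply Lemma~\ref{count}(1) if $\tau>0$ or $s_C(z')>0$, and Lemma~\ref{count}(2) otherwise.
\end{proof}

We regard a nonzero polynomial $\sum p_it^i$ with nonnegative coefficients as a random variable that takes the value $i$ with probability proportional to $p_i$. In this way it has a \textit{mean} $\mu$ and a \textit{variance} $\sigma^2$.

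\begin{Lem}\label{moments}
Let $\bk$ have weight $e\geqslant2$. Then $A(\bk,\bj,t)$ has nonnegative coefficients and only real roots, and
\[ \mu=\frac e2+\frac1e\sum_ik_i\Big(j_i-\frac{k_i}2\Big),\qquad 0\leqslant\frac{e+1}{12}-\sigma^2\leqslant\frac{\sum_ik_i^3}{3e(e-1)}. \]
In particular, $|\mu-e/2|\leqslant\frac1{2e}\sum k_i^2$.
\end{Lem}

\begin{proof}
Wagner \cite{Wa} proved that if $W(q_1)$ and $W(q_2)$ have only real nonpositive roots, then so does $W(q_1q_2)$. The $i$th factor of $q_{\bk,\bj}$ is sent by $W$ to $t^{j_i}$, and $A(\bk,\bj,1)>0$. This gives the first claim.

Write $q_{\bk,\bj}=c\prod_{l=1}^e(n+\alpha_l)$, and let $\bar\alpha$ and $\omega$ be the mean and the variance of the list $\alpha_1,\ldots,\alpha_e$. The coefficients of $n^{e-1}$ and $n^{e-2}$ in $q_{\bk,\bj}/c$ are $e\bar\alpha$ and $\frac e2\big((e-1)\bar\alpha^2-\omega\big)$. For $\binom{n+e-i}{e}$ the corresponding mean and variance are $\frac{e+1}2-i$ and $\frac{e^2-1}{12}$. Comparing these two coefficients in $q_{\bk,\bj}=\sum p_i\binom{n+e-i}{e}$, we obtain
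\[ \mu=\frac{e+1}2-\bar\alpha,\qquad\sigma^2=\frac{e+1}{12}-\frac{\omega}{e-1}. \]
The $i$th factor of $q_{\bk,\bj}$ contributes the numbers $1-j_i,\ldots,k_i-j_i$ to the list. Their sum is $k_i(k_i+1)/2-k_ij_i$, which gives $\mu$. Their squared distances to $\frac12$ add up to at most $\big(j_i^3+(k_i-j_i)^3\big)/3\leqslant k_i^3/3$, so $\omega\leqslant\sum k_i^3/(3e)$.
\end{proof}

\section{Summands of small dimension}\label{small}

We now show that a sum of real-rooted polynomials is unimodal if their standard deviations are nearly equal and their means are at most about two standard deviations apart.

Let $f=\sum p_it^i$ be a nonzero real-rooted polynomial with nonnegative coefficients. Up to a constant and a power of $t$ we have $f=\prod_l(1+x_lt)$ with $x_l>0$, and $\sigma^2=\sum_lx_l/(1+x_l)^2$. The sequence $(p_i)$ is log-concave without internal zeros. By Darroch's theorem \cite{Da}, every index of a largest coefficient differs from $\mu$ by less than $1$. Consequently
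\[ p_{i-1}\leqslant p_i\ \text{ if }i\leqslant\mu,\qquad p_i\geqslant p_{i+1}\ \text{ if }i\geqslant\mu.\tag{$\clubsuit$}\label{darroch} \]
The next lemma comes from rescaling $t$ in this theorem, an idea used by Pitman \cite{Pi}.

\begin{Lem}\label{tilt}
Let $0\leqslant\eta<1$. If $i\leqslant\mu+\eta\sigma^2$, then $p_i\geqslant(1-\eta)p_{i-1}$. If $i\geqslant\mu-\eta\sigma^2$, then $p_i\geqslant(1-\eta)p_{i+1}$.
\end{Lem}

\begin{proof}
Put $\theta=1/(1-\eta)$. The mean of $f(\theta t)$ is
\[ \mu+\sum_l\frac{(\theta-1)x_l}{(1+\theta x_l)(1+x_l)}\geqslant\mu+\eta\sigma^2. \]
So the first claim is \eqref{darroch} for $f(\theta t)$. The second follows by reversing the coefficients.
\end{proof}

We also need a version of Newton's inequalities that involves the variance instead of the degree.

\begin{Lem}\label{gap}
Let $0\leqslant\eta<1$, and suppose that $p_i>0$ and that $p_{i-1}$ and $p_{i+1}$ are at least $(1-\eta)p_i$. Then
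\[ \frac{p_{i-1}p_{i+1}}{p_i^2}\leqslant\frac{\sigma^2}{\sigma^2+1-\eta}. \]
\end{Lem}

\begin{proof}
We may assume that $f=\prod(1+x_lt)$. Draw two independent sets $I,I'$ of $i$ indices, giving each set the probability $\prod_{l\in I}x_l/p_i$, and let $N=|I\setminus I'|$. A monomial in the $x_l$ of degree $2i$, with $2N$ exponents equal to $1$ and the others equal to $0$ or $2$, occurs $\binom{2N}{N}$ times in $p_i^2$ and $\frac N{N+1}\binom{2N}{N}$ times in $p_{i-1}p_{i+1}$. By Jensen's inequality,
\[ \frac{p_{i-1}p_{i+1}}{p_i^2}=\mathbb E\,\frac N{N+1}\leqslant\frac{\mathbb EN}{\mathbb EN+1}. \]
It remains to show that $\mathbb EN\leqslant\sigma^2/(1-\eta)$.

Fix $l$ and write $f=(1+x_lt)\sum h_mt^m$. The probability that $l\in I\setminus I'$ is $x_lh_{i-1}h_i/p_i^2$. If it is nonzero, put $\rho=h_i/h_{i-1}$. Log-concavity of $(h_m)$ gives $p_{i+1}/p_i\leqslant\rho\leqslant p_i/p_{i-1}$, so $1-\eta\leqslant\rho\leqslant1/(1-\eta)$. The probability is therefore
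\[ \frac{x_l\rho}{(\rho+x_l)^2}\leqslant\max(\rho,\rho^{-1})\frac{x_l}{(1+x_l)^2}\leqslant\frac1{1-\eta}\cdot\frac{x_l}{(1+x_l)^2}. \]
Summing over $l$ finishes the proof.
\end{proof}

\begin{Prop}\label{mixture}
Let $S\geqslant3$. Consider finitely many nonzero real-rooted polynomials with nonnegative coefficients. Assume that their variances lie in $[S^2-S/2,S^2]$ and that their means lie in an interval $[\mu_0,\mu_1]$ of length $2S-6$. Then their sum $\sum F_it^i$ has unimodal coefficients.
\end{Prop}

\begin{proof}
By \eqref{darroch} we have $F_{i-1}\leqslant F_i$ for $i\leqslant\mu_0$ and $F_i\geqslant F_{i+1}$ for $i\geqslant\mu_1$. It therefore suffices to prove that $F_i>0$ and $F_{i-1}F_{i+1}\leqslant F_i^2$ for every integer $i\in[\mu_0,\mu_1]$. Put
\[ v=S^2-\frac S2,\qquad\eta_1=\frac{i-\mu_0}v,\qquad\eta_2=\frac{\mu_1-i+1}v,\qquad\eta=\eta_1+\eta_2=\frac{2S-5}v. \]
Then $\eta\leqslant2/(S+2)$, or equivalently
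\[ \frac{\eta^2}{4(1-\eta)}\leqslant\frac{1-\eta}{S^2}.\tag{$\heartsuit$}\label{eta} \]

Let $\sum p_mt^m$ be one of the polynomials. Both conclusions of Lemma~\ref{tilt} hold with this $\eta$ at all indices within distance $2S-5$ of its mean. Starting from a largest coefficient, we see that $p_i>0$ and that Lemma~\ref{gap} applies. So the ratio $u=p_{i-1}/p_i$ satisfies
\[ p_{i+1}\leqslant\Big(1+\frac{1-\eta}{S^2}\Big)^{-1}\frac{p_i}u. \]
Lemma~\ref{tilt} also gives $1-\eta_2\leqslant u\leqslant1/(1-\eta_1)$. Hence the ratios $u$ of all our polynomials lie in a common interval $[L,U]$ with $L/U\geqslant1-\eta$. Summing over the polynomials, Kantorovich's inequality yields
\[ \Big(\sum p_iu\Big)\Big(\sum\frac{p_i}u\Big)\leqslant\frac{(L+U)^2}{4LU}\Big(\sum p_i\Big)^2\leqslant\Big(1+\frac{\eta^2}{4(1-\eta)}\Big)F_i^2. \]
The first factor on the left is $F_{i-1}$. Together with \eqref{eta} this gives $F_{i-1}F_{i+1}\leqslant F_i^2$.
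\end{proof}

\begin{Def}
We write $\kappa$ for the maximum of $\frac1d\sum k_i^2$ over all integer vectors $\bk$ of weight $d$ with $0\leqslant k_i\leqslant\dim P_i$.
\end{Def}

Clearly $\kappa\leqslant\max_i\dim P_i$. For a zonotope, $\kappa=1$.

\begin{Thm}\label{general}
Let $P=P_1+\cdots+P_r$ be a $d$-dimensional sum of lattice polytopes.
\begin{enumerate}
\item If $d\geqslant3(\kappa+6)^2$, then $\delta(P)$ is unimodal.
\item If $d\geqslant3(\kappa+8)^2$ and $P$ has an interior lattice point, then $\delta(P)$ is alternatingly increasing.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose first that $\bk$ has weight $e=12S^2-1$ with $S\geqslant3$, and that $\sum k_i^2\leqslant2Se$. Then $k_i\leqslant\sqrt{2Se}\leqslant e/2$, so $\sum k_i^3\leqslant Se^2$. By Lemma~\ref{moments}, the variance of $A(\bk,\bj,t)$ lies in $[S^2-S/2,S^2]$.

For (1) take $e=d$, so that $\kappa\leqslant2S-6$. The means of the polynomials in Proposition~\ref{formula} lie in an interval of length $\kappa$, and Proposition~\ref{mixture} applies.

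For (2) take $e=d-1$, so that $\kappa\leqslant2S-8$. Each $\bk$ in Proposition~\ref{ab} can be increased to a vector of weight $d$ with $k_i\leqslant\dim P_i$. Hence $\sum k_i^2\leqslant\kappa d\leqslant(\kappa+1)e$. The means of the polynomials $A(\bk,\bj,t)$ and $tA(\bk,\bj,t)$ thus lie in an interval of length $\kappa+2$. By Proposition~\ref{mixture}, the coefficients of $a(t)$ and $b(t)$ are unimodal.
\end{proof}

\begin{Cor}
The following lattice polytopes have a unimodal $\delta$-vector:
\begin{enumerate}
\item every $d$-dimensional sum of lattice polytopes of dimension at most $\sqrt{d/3}-6$,
\item the Cartesian power $Q^r$ of any lattice polytope $Q$ of dimension $k\geqslant1$, for $r\geqslant3(k+6)^2/k$,
\item every $d$-dimensional sum $Q+Z$ of a lattice zonotope $Z$ and a lattice polytope $Q$ with $(\dim Q)^2\leqslant d\,(\sqrt{d/3}-7)$.
\end{enumerate}
\end{Cor}

\begin{proof}
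Apply Theorem~\ref{general}(1). In the third case $\kappa\leqslant1+(\dim Q)^2/d$.
\end{proof}

The bound on $\kappa$ cannot be improved by more than a factor $2$, however the dimensions of the summands are distributed.

\begin{Prop}\label{sharp}
For every $\varepsilon>0$ the following holds for large $d$. If $k_1,\ldots,k_r$ are positive integers with sum $d$ and $\kappa=\frac1d\sum k_i^2\geqslant(2+\varepsilon)\sqrt{d/3}$, then some $d$-dimensional sum of lattice simplices of dimensions $k_1,\ldots,k_r$ has a nonunimodal $\delta$-vector.
\end{Prop}

\begin{proof}
Let $P$ be the product of the standard simplices of dimensions $k_i$, considered with respect to the lattice $\Z^d+\Z(\frac12,\ldots,\frac12)$. It is a single cell, and Proposition~\ref{formula} gives
\[ \delta(P,t)=A(\bk,\mathbf0,t)+A(\bk,\bj,t),\qquad j_i=\lceil k_i/2\rceil. \]
The two terms have the same value at $t=1$. By Lemma~\ref{moments}, their means differ by $D\geqslant\kappa/2\geqslant(2+\varepsilon)\sqrt{d/12}$.

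Suppose that $\delta(P)$ is unimodal along a sequence of such examples with $d\to\infty$. We may assume that $\sqrt{d/12}/D$ tends to a limit $s<\frac12$. If $s>0$, then $\kappa=O(\sqrt d)$, and both variances are $(1+o(1))d/12$ by Lemma~\ref{moments}. Each term is the distribution of a sum of independent Bernoulli variables. After translating and dividing by $D$, the distribution given by $\delta(P,t)$ therefore converges weakly to the equal mixture of the normal laws with means $0$ and $1$ and variance $s^2$. For $s=0$ these are point masses, and the convergence follows from Chebyshev's inequality. As $2s<1$, the limit gives less mass to a short interval around $\frac12$ than to suitable intervals of the same length on either side. This contradicts unimodality.
\end{proof}

Taking all $k_i$ but one equal to $k$, we see that Question~\ref{main} has a negative answer for $k\geqslant(2+\varepsilon)\sqrt{d/3}$ and large $d$. We do not know the exact constant.

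\begin{Quest}
Is the largest $k$ for which Question~\ref{main} has a positive answer asymptotic to $2\sqrt{d/3}$\,?
\end{Quest}

\section{Sums of polygons}\label{polygons}

In this section we remove the condition on $d$ when all summands have dimension at most $2$. Put $B_j=\binom{n+2-j}{2}$ for $j=0,1,2$. A product of $m$ of these polynomials is called a \textit{monomial of order $m$}. The monomials $B_0^m$ and $B_2^m$ are called \textit{extreme}. We have
\[ (n+1)^2=B_0+B_1,\qquad n(n+1)=2B_1,\qquad n^2=B_1+B_2.\tag{$\spadesuit$}\label{pairs} \]
So if all $k_i\leqslant2$, pairing the linear factors turns $q_{\bk,\bj}$ into a sum of monomials when the weight is even. When it is odd, we get such a sum multiplied by $n$ or $n+1$.

The substitution $q(n)\mapsto(-1)^{\deg q}q(-1-n)$ reverses the coefficient vector of $W(q)$. It fixes $B_1$, exchanges $B_0$ with $B_2$, and exchanges $n$ with $n+1$. We refer to this as \textit{symmetry}. We also use the following rule, obtained by applying $t\frac d{dt}+\alpha$. If $(1-t)^D\sum q(n)t^n=\sum c_it^i$, then the coefficient of $t^i$ in $(1-t)^{D+1}\sum(n+\alpha)q(n)t^n$ is
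\[ (i+\alpha)c_i+(D+1-i-\alpha)c_{i-1}.\tag{$\diamondsuit$}\label{rule} \]
For $W(q)=\sum p_it^i$ we write $\Delta_i(q)=p_i-p_{i-1}$. These differences obey \eqref{rule} with $D=\deg q+2$.

\begin{Lem}\label{peak}
Let $q$ be a monomial of order $m\geqslant0$ and let $W(q)=\sum p_it^i$.
\begin{enumerate}
\item We have $p_0\leqslant\cdots\leqslant p_{m-1}$ and $p_{m+1}\geqslant\cdots\geqslant p_{2m}$. Moreover, $p_{m-2}\leqslant p_m\geqslant p_{m+2}$.
\item The coefficients of $W(nq)$ and of $W((n+1)q)$ increase up to index $m$ and decrease from index $m+1$.
\end{enumerate}
\end{Lem}

\begin{proof}
By symmetry we only need to treat the left halves. The mean of $W(q)$ is at least $m-1$, so \eqref{darroch} gives $\Delta_i(q)\geqslant0$ for $i\leqslant m-1$. Put $\Lambda(q)=p_m-p_{m-2}=\Delta_{m-1}(q)+\Delta_m(q)$.

If $\Lambda(q)\geqslant0$, then (2) holds for $q$. Indeed, for $\alpha\in\{0,1\}$ rule \eqref{rule} gives $\Delta_i((n+\alpha)q)\geqslant0$ for $i<m$, and
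\[ \Delta_m((n+\alpha)q)=(m+\alpha)\Delta_m(q)+(m+3-\alpha)\Delta_{m-1}(q)\geqslant(m+\alpha)\Lambda(q). \]

We prove $\Lambda(q)\geqslant0$ by induction on $m$, the case $m=0$ being trivial. The reverse of $W(B_0^m)$ is $W(B_2^m)=t^2W(B_0^m)$, so $\Lambda(B_0^m)=0$. It now suffices to show that $\Lambda(B_jq')\geqslant0$ implies $\Lambda(B_{j+1}q')\geqslant0$, for $j\in\{0,1\}$ and $q'$ of order $m-1$. Put $\tilde q=(n+1-j)q'/2$. Then $B_jq'=(n+2-j)\tilde q$ and $B_{j+1}q'=(n-j)\tilde q$, and
\[ \Lambda((n+\alpha)\tilde q)=(m+3-\alpha)\Delta_{m-2}(\tilde q)+(2m+1)\Delta_{m-1}(\tilde q)+(m+\alpha)\Delta_m(\tilde q). \]
By (2) for $q'$, the first two differences are nonnegative. If $\Delta_m(\tilde q)\geqslant0$, the expression is nonnegative for $-1\leqslant\alpha\leqslant2$. Otherwise it is decreasing in $\alpha$. The implication follows in both cases.
\end{proof}

For a monomial $q$ of order $m$ put $\Gamma(q)=2p_m-p_{m-1}-p_{m+1}$. The next table lists these numbers for $m=3$ and $m=4$, up to symmetry. They are computed from $p_i=\sum_{l=0}^i(-1)^l\binom{2m+1}{l}q(i-l)$.
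\[
\begin{array}{l|rrr|r}
q&p_2&p_3&p_4&\Gamma\\\hline
B_0^3&48&20&1&-9\\
B_0^2B_1&45&33&3&18\\
B_0^2B_2&36&48&6&54\\
B_0B_1^2&33&45&9&48\\
B_0B_1B_2&18&54&18&72\\
B_1^3&20&48&20&56
\end{array}
\qquad
\begin{array}{l|rrr|r}
q&p_3&p_4&p_5&\Gamma\\\hline
B_0^4&1168&603&72&-34\\
B_0^3B_1&1140&810&135&345\\
B_0^3B_2&1056&1026&216&780\\
B_0^2B_1^2&1008&1008&243&765\\
B_0^2B_1B_2&828&1188&378&1170\\
B_0^2B_2^2&576&1296&576&1440\\
B_0B_1^3&810&1140&405&1065\\
B_0B_1^2B_2&594&1224&594&1260\\
B_1^4&603&1168&603&1130
\end{array}
\]

\begin{Lem}\label{concave}
Every monomial $q$ of order at least $5$ satisfies $\Gamma(q)\geqslant0$.
\end{Lem}

\begin{proof}
Let $q$ have order $m\geqslant4$ and suppose that $\Gamma(q)\geqslant0$. We claim that $\Gamma(B_jq)\geqslant0$. Write $u,v,w,z$ for $\Delta_{m-1}(q),\ldots,\Delta_{m+2}(q)$. Then $w\leqslant v$, and Lemma~\ref{peak} gives $u\geqslant\max(0,-v)$ and $z\leqslant\min(0,-w)$. Applying \eqref{rule} twice to the second differences, starting with $D=2m+3$, we find
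\[ -\Gamma(B_jq)=c_1(v-u)+c_2(w-v)+c_3(z-w), \]
where
\[ c_1=\tbinom{m+2+j}2,\qquad c_2=(m+3-j)(m+1+j),\qquad c_3=\tbinom{m+4-j}2. \]
Since $m\geqslant4$, we have $c_2\geqslant\max(c_1,c_3)$ and $2\min(c_1,c_3)\geqslant\max(c_1,c_3)$. Now $-\Gamma(B_jq)$ is at most
\[ \begin{array}{ll}
(2c_1-c_3)v+(c_2-c_3)(w-v)&\text{if }w\leqslant v\leqslant0,\\
(c_1-c_2)v+(c_2-c_3)w&\text{if }w\leqslant0\leqslant v,\\
(c_1-2c_3)w+(c_2-c_1)(w-v)&\text{if }0\leqslant w\leqslant v.
\end{array} \]
All three expressions are nonpositive, which proves the claim.

Every nonextreme monomial of order $5$ is divisible by a nonextreme monomial of order $4$, so it is covered by the table and the claim. For $B_0^5$ we have $(p_4,p_5,p_6)=(47290,27664,5158)$, so $\Gamma(B_0^5)=\Gamma(B_2^5)=2880$. The lemma follows by induction.
\end{proof}

\begin{Thm}\label{polygon}
Every Minkowski sum of lattice polytopes of dimension at most $2$ has a unimodal $\delta$-vector.
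\end{Thm}

\begin{proof}
If $d$ is odd, this follows from Proposition~\ref{formula}, \eqref{pairs} and Lemma~\ref{peak}(2). Let $d=2m$. Then Proposition~\ref{formula} and \eqref{pairs} express $\sharp(nP)$ as a sum of monomials of order $m$. By Lemma~\ref{peak}(1), we only have to exclude that
\[ \delta_{m-1}>\delta_m<\delta_{m+1}. \]
For $m\geqslant5$ this is done by Lemma~\ref{concave}. For $m=1$ and $m=2$ it is excluded because $\delta_1\geqslant\delta_2$ for all lattice polygons, and $\delta_2\geqslant\delta_3$ for all lattice polytopes of dimension $4$ \cite[Eq.\ (6)]{St}.

Assume that the displayed inequalities hold with $m\in\{3,4\}$. The monomial $B_0^m$ occurs exactly once in our sum, since $\delta_0=1$ and all other monomials vanish at $n=0$. Suppose that $B_2^m$ occurs $I$ times and that there are $M$ nonextreme monomials, counted with multiplicity. Since $2\delta_m-\delta_{m-1}-\delta_{m+1}<0$ and $\delta_{m-1}-\delta_m>0$, the table gives
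\[ \begin{array}{lll}
18M<9(1+I),&\quad 28-19I+12M>0&\quad\text{if }m=3,\\
345M<34(1+I),&\quad 565-531I+330M>0&\quad\text{if }m=4.
\end{array} \]
Hence $I\leqslant2$ and $M\leqslant1$ if $m=3$, while $I\leqslant1$ and $M=0$ if $m=4$. Also $I\geqslant1$, since otherwise $M=0$ and $\delta(P,t)=W(B_0^m)$ is real-rooted.

Every $d$-dimensional cell $C$ contributes at least one monomial, because $G(C,R_C,0)$ contains the vector $g^0$ that is $1$ on $R_C$ and $0$ elsewhere. So there are at most four such cells. A strict pair of $C$ defines a facet whose hyperplane separates $C$ from $z$. This facet is shared with another cell, and different facets give different cells. Thus $|R_C|\leqslant3$.

We claim that some nonextreme monomial without a factor $B_0$ occurs. As $I\geqslant1$, there are a cell $C$ and an element $g\in G(C,R_C,0)$ with $\bj(g)=\bk(C)$. If some $k_i$ equals $1$, the claim follows from $n^2=B_1+B_2$. Otherwise $C$ is a sum of $m$ triangles and some points, and there are two cases.
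\begin{enumerate}
\item Each triangle has a strict pair. Then $j_i(g^0)\in\{1,2\}$ for each triangle. The value $1$ occurs because $|R_C|<2m$.
\item Some triangle has no strict pair. Its three coordinates $g_{ia}$ lie in $[0,1)$ and have sum $2$, so none is an integer. Replace every nonintegral coordinate of $g$ by $1-g_{ia}$. This gives $\bar g\in G(C,R_C,0)$ with $j_i(\bar g)=1$ for this triangle and $j_i(\bar g)\geqslant1$ for the others.
\end{enumerate}
This proves the claim. For $m=4$ it contradicts $M=0$. For $m=3$ the only nonextreme monomial is now $B_1^3$, $B_1^2B_2$ or $B_1B_2^2$, and each of these has $p_2-p_3\leqslant-28$. Then $\delta_2-\delta_3\leqslant28-19-28<0$, again a contradiction.
\end{proof}

\begin{Ex}
Theorem~\ref{polygon} does not extend to summands of dimension $3$: the tetrahedron $\langle(0,0,0),(1,0,0),(0,1,0),(1,1,2)\rangle$ has $\delta$-vector $(1,0,1,0)$.

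Nor can unimodality be strengthened to log-concavity. Let $P$ be the product of two standard triangles, with respect to the lattice $\Z^4+\Z\cdot\frac17(1,1,-1,-1)$. Proposition~\ref{formula} gives $\sharp(nP)=B_0^2+6B_1B_2$, so $\delta(P)=(1,4,19,18,0)$. The only lattice points of $P$ are its nine vertices. They lie in $\Z^4$, so $P$ is not integrally closed.
\end{Ex}

\section{Integrally closed polytopes with an interior point}\label{closed}

An integrally closed polytope with an interior lattice point has an alternatingly increasing $\delta$-vector if its dimension is at most $4$ \cite[\S3]{SV}, or if its Ehrhart ring is level \cite[Thm.\ A]{HM}. We show that this fails in general. Our example is modelled on the polytope of Hofscheier, Kurylenko and Nill \cite{HKN} with $\delta$-vector $(1,2,3,4,5,3,2,1)$, which is alternatingly increasing but not log-concave.

\begin{Thm}
Let $P\subset\R^7$ be the convex hull of the standard basis $e_1,\ldots,e_7$ and the points
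\[ u_1=-e_1-e_2-e_7,\qquad u_2=u_1-e_3-e_4-e_7,\qquad u_3=u_2-e_5-e_6-e_7. \]
Then $P$ is integrally closed, the origin is an interior point, and
\[ \delta(P)=(1,3,6,10,9,7,3,1). \]
As $\delta_3>\delta_4$, this vector is not alternatingly increasing.
\end{Thm}

\begin{proof}
The origin is interior because $e_1+\cdots+e_6+3e_7+u_3=0$. Let $x\in\Z^7$ have coordinate sum $|x|$. Define
\begin{gather*}
m_3=\max(0,-x_5,-x_6),\quad m_2=\max(m_3,-x_3,-x_4),\quad m_1=\max(m_2,-x_1,-x_2),\\
s=m_1+m_2+m_3,\qquad N=\max(s,-x_7),\qquad m'=\max(m_1,\lceil N/3\rceil).
\end{gather*}
Consider the expressions
\[ x=\sum_i\lambda_ie_i+(y_1-y_2)u_1+(y_2-y_3)u_2+y_3u_3. \]
The $\lambda_i$ are determined by $y$. All coefficients are nonnegative if and only if
\[ y_1\geqslant y_2\geqslant y_3,\qquad y_i\geqslant m_i,\qquad y_1+y_2+y_3\geqslant N, \]
and their sum is $|x|+y_1+3(y_1+y_2+y_3)$. These conditions force $y_1\geqslant\max(m_1,N/3)$. So if $x\in nP$ for an integer $n$, then
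\[ n\geqslant\nu(x):=|x|+m'+3N. \]
Conversely, we have $m'+m_2+m_3\leqslant N\leqslant3m'$. The first inequality is clear if $m'=m_1$, and otherwise its left side is at most $3m'-2\leqslant N$. Hence there is an integral solution $y$ with $y_1=m'$ and $y_1+y_2+y_3=N$. It writes $x$ as a sum of $\nu(x)$ lattice points of $P$. Since $0\in P$, it follows that $P$ is integrally closed and that $\delta(P,t)=(1-t)^7\sum_xt^{\nu(x)}$.

To evaluate this sum, fix $\alpha=m_1-m_2$, $\beta=m_2-m_3$ and $\gamma=m_3$, and write
\[ \nu(x)=(x_1+x_2+2m_1)+(x_3+x_4+2m_2)+(x_5+x_6+2m_3)+(x_7+3N-2s+m'). \]
The sum over $x_1,\ldots,x_6$ contributes $w(\alpha)w(\beta)w(\gamma)/(1-t)^6$, where $w(0)=1$ and $w(l)=1-t^2$ for $l>0$. Put $L=3m_1-s=2\alpha+\beta$. The last bracket equals $x_7+s+m_1$ if $x_7\geqslant-s$. It equals $2l+m_1+\max(0,\lceil(l-L)/3\rceil)$ if $x_7=-s-l$ with $l\geqslant1$. So the sum over $x_7$ contributes
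\[ t^{\alpha+\beta+\gamma}\,\frac{1+t+t^2}{1-t^2}+t^{5\alpha+3\beta+\gamma}\Big(\frac{t^3+t^5+t^7}{1-t^7}-\frac{t^2}{1-t^2}\Big). \]
Finally we sum over $\alpha,\beta,\gamma\geqslant0$, using $\sum_lw(l)t^{cl}=(1-t^{c+2})/(1-t^c)$. This gives
\begin{align*}
\delta(P,t)&=\frac{(1+t+t^2)^4-t^2(1+t+\cdots+t^6)}{1+t}+t^3+t^5+t^7\\
&=1+3t+6t^2+10t^3+9t^4+7t^5+3t^6+t^7.\qedhere
\end{align*}
\end{proof}

The smallest dimension of such an example is thus $5$, $6$ or $7$, and we do not know which. Our example is still unimodal, so the following weaker form of the question in \cite{SV} remains.

\begin{Quest}
Does every integrally closed polytope with an interior lattice point have a unimodal $\delta$-vector\,?
\end{Quest}

\end{document}
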